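\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\sn}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\trn}{\mathrm{tr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sakhanenko's bound for martingales: sharp Wasserstein rates of every order in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
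\maketitle

\begin{abstract}
For a martingale in $\R^d$ with finite $p$-th moments, we bound the Wasserstein distance of any order $r\le p$ to a Gaussian law by two terms. The first is $d^{1/2-1/p}$ times the Lyapunov coefficient. The second is the square root of the $L^{r/2}$ fluctuation of the total conditional covariance in trace norm. There is no logarithmic factor and no nondegeneracy assumption, and both terms are optimal in every dimension. We also prove a bound in which the second term is replaced by a square function that can be much smaller, and we construct a single coupling that satisfies the one-dimensional bound in all directions.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the accuracy of the central limit theorem (CLT) for vector-valued martingales under moment conditions alone. Let $Y=\{Y_k\}_{k=1}^n$ be a square integrable martingale difference sequence (mds) in $\R^d$ for a filtration $\{\ff_k\}_{k=0}^n$ with $\ff_0$ trivial. Write $E_k=E[\,\cdot\,|\ff_k]$ and
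\[
X_n=\sum_{k=1}^nY_k,\qquad \Sigma_k=E_{k-1}[Y_kY_k^\top],\qquad V_k=\sum_{i=1}^k\Sigma_i,\qquad
L_p=\Big(\sum_{k=1}^nE|Y_k|^p\Big)^{1/p}.
\]
We assume $s_n:=L_2>0$. Any normalization is absorbed into $Y$, so in fixed dimension the Lyapunov coefficient $L_p$ typically has order $n^{1/p-1/2}$.

Here $|\cdot|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix, and $\|U\|_r=E[|U|^r]^{1/r}$ for $r>0$. The operator and trace norms are $|\cdot|_\op$ and $|\cdot|_\trn$, and $\preceq$ is the order of positive semidefinite matrices. For a deterministic $\Sigma\succeq0$, let $\sn_\Sigma$ be the centered Gaussian law with covariance $\Sigma$. The quantity to be estimated is the Wasserstein distance
\[
\ww_r(X_n,\sn_\Sigma)=\inf\{\|X_n-Z\|_r: Z\sim\sn_\Sigma\},\qquad r\ge1,
\]
where $Z$ may be defined on an extension of the probability space.

The notation $A\lesssim B$ means $A\le CB$ for an absolute constant $C$. A subscript lists the parameters on which $C$ may depend. \emph{No implicit constant depends on $d$.}

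\subsection{Earlier results in the literature}

For independent real variables with $s_n=1$, Sakhanenko \cite{Sak} proved
\begin{equation}\label{eq:sak}
\ww_p(X_n,\sn_1)\lesssim_pL_p,\qquad p>2 .
\end{equation}
With two more moments, the rate $n^{-1/2}$ is due to Rio \cite{Rio} and Bobkov \cite{Bob}, and in $\R^d$ to Bonis \cite{Bon}. G\"otze and Zaitsev \cite{GZ} gave versions of Sakhanenko's theorem for independent vectors, under conditions on the covariances. For i.i.d.\ vectors with $|Y_k|\le M$, Zhai \cite{Zhai} obtained $\ww_2\lesssim M\sqrt d\log n$ and showed that $M\sqrt d$ is necessary. Eldan, Mikulincer and Zhai \cite{EMZ} replaced $\log n$ by $\sqrt{\log n}$.

For real martingales with $s_n=1$, Guo \cite{Guo} extended the $\ww_1$ estimates of R\"ollin \cite{Rol} and others by proving
\begin{equation}\label{eq:guo}
\ww_r(X_n,\sn_1)\lesssim_pL_p+\|V_n-1\|_{r/2}^{1/2}
\end{equation}
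in three cases: $r=1$ and $p>2$; $r=2$ and $2<p\le3$; and $r=p=3$. That paper also treats Orlicz integrability and shows that \eqref{eq:guo} is optimal for $r=1$. Its rates for $\ww_2$ and $\ww_3$ stop at $n^{-1/4}$ and $n^{-1/6}$, however many moments exist, and it does not cover $r>3$.

For martingales in $\R^d$, Cattaneo, Masini and Underwood \cite{CMU} proved a Yurinskii coupling, and Wu, Wei and Rinaldo \cite{WWR} proved $\ww_1$ bounds. The work closest to ours is that of Fang, Koike and Su \cite{FKS}, who bound $\ww_r$ for every $r$. They need $3r$ moments. Their general rate is $n^{-1/6}$, plus the cube root of the $L^{3r/2}$ norm of $V_n-\Sigma$. It improves to $n^{-1/2}\log n$ when $V_n=\Sigma$ and the $\Sigma_k$ are uniformly elliptic. Zhang and Xie \cite{ZX} reach $n^{-1/2}$ for martingales generated by uniformly ergodic Markov chains, with more than $2r$ moments. For increments whose coordinates are bounded by $b$, the work of Su and Sun \cite{SS} on rectangles contains a transport bound in the maximum norm of order $bd$, up to a logarithm.

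\subsection{Motivation and our contributions}

Questions 3--7 in \cite[Section 6]{Guo} ask for the correct $\ww_2$ and $\ww_3$ rates, for bounds of order $r>3$, and for the dependence on the dimension. The authors of \cite{FKS} ask whether their moment requirements, rates and dimension factors can be improved. Behind both lists is one problem: does \eqref{eq:sak} hold for all martingales, and what is its form in $\R^d$? We prove the following.

\begin{enumerate}[(1)]
\item For all $d\ge1$, $p\ge2$ and $1\le r\le p$,
\begin{equation}\label{eq:main}
\ww_r(X_n,\sn_\Sigma)\lesssim_r\sqrt p\;d^{1/2-1/p}L_p+\big\||V_n-\Sigma|_\trn\big\|_{r/2}^{1/2}.
\end{equation}
For fixed $r$ and $p$, both terms are optimal, including their dependence on $d$.

\item When $V_n-\Sigma$ has order $n^{-1/2}$, the last term of \eqref{eq:main} has order $n^{-1/4}$. We replace it by the square function of the process $\Cov(X_n|\ff_k)^{1/2}$. For weakly dependent increments this is $O(\sqrt{\log n/n})$.

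\item One Gaussian vector $Z$ can be chosen so that, for every unit vector $\theta$, the error $\langle\theta,X_n-Z\rangle$ obeys a bound of the form \eqref{eq:guo} with no dimension factor.
\end{enumerate}
All three results extend to Orlicz integrability.

\subsection{Structure of the paper}

The results are stated in Section~\ref{sec:main}. Their proofs rest on the fact that a continuous martingale with deterministic terminal bracket ends at a Gaussian vector. In Section~\ref{sec:cont} we multiply the increments of a continuous martingale by a predictable matrix, steered so that the new bracket never exceeds a prescribed covariance. The resulting error satisfies an exact identity, \eqref{eq:identity}, in which the contributions of different times add in squares. Lindeberg's method adds them by the triangle inequality.

Section~\ref{sec:proofs} embeds a discrete martingale in a Brownian filtration and sums these contributions with a concave matrix potential. Section~\ref{sec:opt} contains the lower bounds, and Section~\ref{sec:qs} lists some questions. The standard inequalities that we use are stated in the Appendix.

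Several ingredients have precedents. Eldan, Mikulincer and Zhai \cite{EMZ} bound $\ww_2$ for i.i.d.\ sums through the fluctuations of the bracket of an embedded martingale. Predictable scalar weights that make a total conditional variance constant are used in adaptive experiments \cite{Had}. Truncation at a predictable level goes back to Davis \cite{Dav}. Stopping a martingale and completing its variance is classical on the line \cite{Bol,Hae,Guo}. Our matrix version of it is in the spirit of Cuculescu's projections \cite{Cuc} and the walk of Lovett and Meka \cite{LM}.

\subsection{Preliminaries: a generalized Lyapunov coefficient}

For $2\le r\le p<\infty$ put $\Psi_{r,p}(x)=\min\{x^r,x^p\}$, $x\ge0$.

\begin{definition}
Let $r\ge2$ and $m\ge1$. We denote by $\LL_{r,m}$ the infimum of $\eps\sqrt{pm}$ over all $p\ge r$ and $\eps>0$ such that
\begin{equation}\label{eq:adm}
\sum_{k=1}^nE\,\Psi_{r,p}(|Y_k|/\eps)\le m .
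\end{equation}
For $1\le r<2$ we set $\LL_{r,m}=\LL_{2,m}$.
\end{definition}

Since $\max_k(|Y_k|/\eps)^r\le1+\sum_k\Psi_{r,p}(|Y_k|/\eps)$, condition \eqref{eq:adm} gives
\begin{equation}\label{eq:max}
\big\|\max_k|Y_k|\big\|_r\le\eps(1+m)^{1/r}\le\eps\sqrt{2m}.
\end{equation}

An N-function is a convex $\psi:[0,\infty)\to[0,\infty)$, positive away from $0$, such that $\psi(x)/x$ tends to $0$ at $0$ and to $\infty$ at $\infty$. As in \cite{Guo}, write $\psi_1\preccurlyeq\psi_2$ if $\psi_2/\psi_1$ is nondecreasing, and put
\[
\|Y\|_\psi=\inf\Big\{c>0:\frac1n\sum_{k=1}^nE\psi(|Y_k|/c)\le1\Big\},\qquad
L_{\psi,m}=\sqrt m\,\|Y\|_\psi\,\psi^{-1}(n/m).
\]
Then $L_{\psi,1}$ is Guo's coefficient $L_\psi$ when $s_n=1$, and $L_{\psi,m}=m^{1/2-1/p}L_p$ when $\psi=x^p$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:orlicz}
Let $r\ge2$, $m\ge1$, and let $\psi\succcurlyeq x^r$ be an N-function.
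\begin{enumerate}[(i)]
\item If $\psi\preccurlyeq x^p$, then $\LL_{r,m}\le\sqrt p\,L_{\psi,m}$. In particular, $\LL_{r,m}\le\sqrt p\,m^{1/2-1/p}L_p$ for $p\ge r$.
\item We have $\LL_{r,m}\lesssim L\sqrt{r+\log(e+s_n^2/L^2)}$ with $L=L_{\psi,m}$. If $|Y_k|\le M$ for all $k$, the same holds with $L=M\sqrt m$.
\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:main}

In this section $Y$ is any square integrable mds in $\R^d$.

\begin{theorem}[$\ww_r$ bounds]\label{thm:main}
For every $r\ge1$ and every deterministic $\Sigma\succeq0$,
\[
\ww_r(X_n,\sn_\Sigma)\lesssim r^{3/2}\Big(\LL_{r,d}+\big\||V_n-\Sigma|_\trn\big\|_{r/2}^{1/2}\Big).
\]
In particular, \eqref{eq:main} holds for all $p\ge r\vee2$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item For $d=1$ the theorem gives \eqref{eq:guo} in the whole range $r\le p$. It improves the rates of \cite{Guo} for $\ww_2$ and $\ww_3$ whenever $p>3$. By Lemma~\ref{lem:orlicz}, it also replaces the factors $p$ and $\log(e+L_\psi^{-2})$ in the $\ww_1$ bounds of \cite{Guo} by their square roots.
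\item The endpoint $r=p$ uses no more moments than are needed for $\ww_p$ to be finite. For independent real summands it is \eqref{eq:sak}. By Markov's inequality, the Kolmogorov distance to $\sn_1$ is $\lesssim\ww_p^{p/(p+1)}$. So the endpoint also contains the Berry--Esseen bound $C_p(L_p^p+E|V_n-1|^{p/2})^{1/(p+1)}$ of Heyde and Brown \cite{HB} and Haeusler \cite{Hae}.
\item If $V_n=I$ and $\|Y_k\|_p\lesssim\sqrt{d/n}$, then $\ww_p(X_n,\sn_I)\lesssim_p\sqrt d\,(d/n)^{1/2-1/p}$. Independence, ellipticity or a Markov structure can give faster rates \cite{Bon,FKS,ZX}. Proposition~\ref{prop:opt} shows that \eqref{eq:main} cannot be improved for general martingales.
\end{enumerate}
\end{remark}

The second theorem does not compare $V_n$ with a constant. It measures how much each step changes the forecast of the covariance still to come.

\begin{theorem}[A square function bound]\label{thm:square}
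Let $R_k=\Cov(X_n|\ff_k)=E_k[V_n-V_k]$ and $\Sigma=\Cov(X_n)$. For every $r\ge2$,
\[
\ww_r(X_n,\sn_\Sigma)\lesssim r^{3/2}\bigg(\LL_{r,d}+\Big\|\sum_{k=1}^n\big|R_k^{1/2}-E_{k-1}R_k^{1/2}\big|^2\Big\|_{r/2}^{1/2}\bigg).
\]
\end{theorem}

\begin{corollary}\label{cor:weak}
Let $r\ge2$, $\Cov(X_n)=I$ and $\kappa=\max_k\|E_k[V_n-V_k]-\frac{n-k}nI\|_r$. Then
\[
\ww_r(X_n,\sn_I)\lesssim r^{3/2}\Big(\LL_{r,d}+\kappa\sqrt{n\log(en)}\Big).
\]
\end{corollary}

For example, let $Y_k=n^{-1/2}\xi_k$, where $\xi$ is a stationary mds with covariance $I$, $E|\xi_0|^p<\infty$ for some $p\ge r$ with $p>2$, and $\sum_{j\ge1}\|E[\xi_j\xi_j^\top|\xi_i,\,i\le0]-I\|_r<\infty$. Then $\kappa=O(1/n)$, and $\ww_r=O(n^{1/p-1/2})$. For $p>4$ this is faster than $n^{-1/4}$.

\begin{theorem}[One coupling for all directions]\label{thm:dir}
For every $r\ge2$ and every deterministic $\Sigma\succeq0$ there is $Z\sim\sn_\Sigma$ such that
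\[
\sup_{|\theta|=1}\|\langle\theta,X_n-Z\rangle\|_r\lesssim r^{3/2}\Big(\LL_{r,1}+\big\||V_n-\Sigma|_\op\big\|_{r/2}^{1/2}\Big).
\]
Here $\LL_{r,1}\le\sqrt p\,L_p$ for all $p\ge r$.
\end{theorem}

This yields a Yurinskii coupling in the maximum norm. Suppose that $V_n=\Sigma$ and that the coordinates of the $Y_k$ are bounded by $b$. Lemma~\ref{lem:orlicz}(ii) and the choice $r=2+\log d$ give $E\max_i|(X_n-Z)_i|\lesssim b\sqrt d\,\log^2(edn)$.

The last result shows that neither term of \eqref{eq:main} can be reduced, even for $r=1$.

\begin{proposition}[Optimality]\label{prop:opt}
Let $p>2$ and $d\ge1$.
\begin{enumerate}[(1)]
\item Let $n=Nd$ for an integer $N\ge2$, and let $N^{1/p-1/2}\le\alpha\le1$. There is an mds with
\[
V_n=I,\qquad d^{1/2-1/p}L_p\asymp_p\alpha\sqrt d,\qquad \ww_1(X_n,\sn_I)\ge\alpha\sqrt d/10 .
\]
\item Let $1\le j\le d$ and $0<\alpha\le1$. There are mds with $L_p$ arbitrarily small such that $0\preceq V_n-I\preceq\alpha^2I$ and
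\[
|V_n-I|_\trn\le j\alpha^2,\qquad \ww_1(X_n,\sn_I)\ge\alpha\sqrt j/12 .
\]
\end{enumerate}
\end{proposition}

Part (1) covers the whole nontrivial range. Indeed, $V_n=I$ forces $d^{1/2-1/p}L_p\ge N^{1/p-1/2}\sqrt d$ by H\"older's inequality, while $\ww_2(X_n,\sn_I)\le\sqrt{2d}$ always.

\section{Continuous martingales}\label{sec:cont}

In this section $\beta$ is a real Brownian motion, $\{\ff_t\}$ is its augmented filtration, and $E_t=E[\,\cdot\,|\ff_t]$. For a deterministic matrix $T$ with $d$ columns, write $\tr_TS=\tr(TST^\top)$.

We use two routine facts about extensions of a probability space, both consequences of the transfer theorem \cite[Theorem 6.10]{Kal}. A coupling built for a copy of a random vector can be carried back to the original vector. A vector that is conditionally $\sn_{P+P'}$ given a $\sigma$-field can be written as $P^{1/2}g+P'^{1/2}g'$, where $g,g'$ are independent standard Gaussian vectors, independent of that $\sigma$-field.

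\subsection{A Gaussian martingale transform}

\begin{proposition}\label{prop:cont}
Let $a_t\in\R^d$ and $b_t\in\R^{d\times d}$ be progressive and a.s.\ square integrable on $[0,n]$. Let $K_t$ be a continuous adapted process of symmetric matrices, nondecreasing for $\preceq$, with $K_0=0$. Suppose that $\Lambda_0$ is deterministic, that
\begin{equation}\label{eq:Lambda}
\dd\Lambda=-aa^\top\dd t+(b+b^\top)\dd\beta+\dd K,
\end{equation}
and that $\Lambda_t\succ0$ on $[0,n]$. Put $\Xi=K_n+\int_0^nb\Lambda^{-1}b^\top\dd t$. Then there are $Z\sim\sn_{\Lambda_0}$ and a standard Gaussian vector $g$ independent of $\ff_n$ such that, for all $T$ and all $r\ge2$,
\[
\Big\|T\Big(\int_0^na\,\dd\beta+\Lambda_n^{1/2}g-Z\Big)\Big\|_r\lesssim r\,\|\tr_T\Xi\|_{r/2}^{1/2}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $D_t=\int_0^tb\Lambda^{-1}b^\top\dd s$. The pair $(\Lambda+D,K+D)$ also satisfies \eqref{eq:Lambda}, and $\dd(K+D)\succeq b(\Lambda+D)^{-1}b^\top\dd t$. Removing a conditionally $\sn_{D_n}$ summand from the terminal Gaussian costs at most $\sqrt r\|\tr_TD_n\|_{r/2}^{1/2}$, by \eqref{eq:bdg}. It therefore suffices to assume
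\begin{equation}\label{eq:dom}
\dd K\succeq b\Lambda^{-1}b^\top\dd t
\end{equation}
and to prove the bound with $K_n$ in place of $\Xi$.

{\bf Step 2.} Let $G$ solve the linear equation
\[
\dd G=G\Lambda^{-1}\big(b^\top\dd\beta-aa^\top\dd t\big),\qquad G_0=\Lambda_0,
\]
and put
\[
A=G\Lambda^{-1},\qquad \Theta_t=\Lambda_0-\int_0^tAaa^\top A^\top\dd s .
\]
Apply the product rule to $G=A\Lambda$. The martingale part of $\dd A$ is $-Ab\Lambda^{-1}\dd\beta$, and hence
\[
(\dd A)\Lambda=A\big[-b\,\dd\beta-\dd K+b\Lambda^{-1}(b+b^\top)\dd t\big].
\]
Since $A\Lambda A^\top=AG^\top$, we obtain
\begin{align*}
\dd(A\Lambda A^\top)&=(\dd A)\Lambda A^\top+A\big[b\,\dd\beta-aa^\top\dd t\big]A^\top-Ab\Lambda^{-1}bA^\top\dd t\\
&=\dd\Theta-A\big[\dd K-b\Lambda^{-1}b^\top\dd t\big]A^\top .
\end{align*}
By \eqref{eq:dom} and $A_0=I$,
\begin{equation}\label{eq:schur}
\Theta\succeq A\Lambda A^\top=G\Lambda^{-1}G^\top,\qquad\text{that is,}\qquad
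\begin{pmatrix}\Lambda&G^\top\\G&\Theta\end{pmatrix}\succeq0 .
\end{equation}
Given $\ff_n$, let $(\xi,\xi')$ be centered Gaussian with this block covariance at time $n$. Define
\[
g=\Lambda_n^{-1/2}\xi,\qquad Z=\int_0^nAa\,\dd\beta+\xi'.
\]
For $\theta\in\R^d$, the process $\exp\big(i\langle\theta,\int_0^tAa\,\dd\beta\rangle-\frac12\langle\theta,\Theta_t\theta\rangle\big)$ is a local martingale. Its modulus is at most $1$, so it is a martingale. Its mean at time $n$ is $Ee^{i\langle\theta,Z\rangle}$. Thus $Z\sim\sn_{\Lambda_0}$.

{\bf Step 3.} With $F=I-A$, the error is $\int_0^nFa\,\dd\beta+(\xi-\xi')$. Put
\[
\Omega_t=\int_0^tFaa^\top F^\top\dd s+\big(\Lambda_t-G_t-G_t^\top+\Theta_t\big).
\]
At time $n$, the two terms are the bracket of $\int Fa\,\dd\beta$ and the conditional covariance of $\xi-\xi'$. By \eqref{eq:bdg}, it remains to show that $\omega=\tr_T\Omega$ satisfies
\begin{equation}\label{eq:omega}
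\|\omega_n\|_q\lesssim q\,\|\tr_TK_n\|_q,\qquad q=r/2 .
\end{equation}
We have $\Omega_0=0$, and all terms containing $aa^\top$ cancel in $\dd\Omega$. This leaves
\begin{equation}\label{eq:identity}
\dd\Omega=(Fb^\top+bF^\top)\dd\beta+\dd K .
\end{equation}
So $\omega=\tr_TK+\mu$ for a local martingale $\mu$. By \eqref{eq:schur}, $\Omega\succeq F\Lambda F^\top$. The Cauchy--Schwarz inequality and \eqref{eq:dom} then give
\[
\dd\langle\mu\rangle\le4\,|TF\Lambda^{1/2}|^2\,|Tb\Lambda^{-1/2}|^2\,\dd t\le4\,\omega\,\dd(\tr_TK).
\]
Stop when $\omega$ first reaches a given level, and let $\omega^*$ be the supremum of the stopped process. By \eqref{eq:bdg},
\[
\|\omega^*\|_q\le\|\tr_TK_n\|_q+C\sqrt q\,\|\omega^*\|_q^{1/2}\|\tr_TK_n\|_q^{1/2}.
\]
The left side is finite, so $\|\omega^*\|_q\lesssim q\|\tr_TK_n\|_q$. Letting the level tend to infinity proves \eqref{eq:omega}.
\end{proof}

\subsection{The contribution of one increment}

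Equation \eqref{eq:Lambda} fixes only $b+b^\top$. The following choice of $b$ places a resolvent next to $T$, which will make the contributions telescope.

\begin{lemma}\label{lem:split}
For $\Gamma\succ0$ and symmetric $h$, let
\[
\mathcal B_\Gamma(h)=\int_0^\infty z(\Gamma+zI)^{-1}h\,\Gamma(\Gamma+zI)^{-2}\dd z .
\]
Then $\mathcal B_\Gamma(h)+\mathcal B_\Gamma(h)^\top=h$, and for every $T$,
\[
|T\mathcal B_\Gamma(h)\Gamma^{-1/2}|^2\le\frac13\int_0^\infty|T(\Gamma+zI)^{-1}h|^2\dd z .
\]
\end{lemma}

\begin{proof}
The matrix $\Pi_z=z(\Gamma+zI)^{-1}$ goes from $0$ to $I$, with derivative $\Gamma(\Gamma+zI)^{-2}$. Integrating $\frac{\dd}{\dd z}(\Pi_zh\Pi_z)$ gives the first claim. If $\Gamma v=\lambda v$, then
\[
T\mathcal B_\Gamma(h)\Gamma^{-1/2}v=\int_0^\infty\frac{z\sqrt\lambda}{(\lambda+z)^2}\,T(\Gamma+zI)^{-1}hv\,\dd z,
\qquad\int_0^\infty\frac{z^2\lambda}{(\lambda+z)^4}\dd z=\frac13 .
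\]
Apply Cauchy--Schwarz and sum over an orthonormal eigenbasis of $\Gamma$.
\end{proof}

Let $U$ be a bounded $\ff_1$-measurable vector, and write $\dd(E_tU)=a\,\dd\beta$. Its conditional covariance is $c_t=\Cov(U|\ff_t)=E_t\int_t^1aa^\top\dd s$. By martingale representation, there is a process $h$ of symmetric matrices with
\begin{equation}\label{eq:h}
\dd c=-aa^\top\dd t+h\,\dd\beta .
\end{equation}

\begin{lemma}\label{lem:step}
For every deterministic matrix $B$, every $\alpha>0$ and every $t\in[0,1]$,
\[
E_t\int_t^1|Bh|^2\dd s\lesssim E_t\big[\alpha^2|BU|^2+|B|_\op^2\,|U|^4\one_{|U|>\alpha}\big].
\]
\end{lemma}

\begin{proof}
For bounded $\ff_1$-measurable vectors $W,W'$, let $w_s=E_sW$ and $w'_s=E_sW'$, with integrands $\sigma,\sigma'$. Put $[W,W']=\int_t^1\sigma\sigma'^\top\dd s$. We first show that
\begin{align}
E_t|[W,W']|^2&\le4\big(E_t|W|^4\,E_t|W'|^4\big)^{1/2},\label{eq:br1}\\
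E_t|[W,W']|^2&\lesssim\|W\|_\infty^2\,E_t|W'|^2.\label{eq:br2}
\end{align}
We have $E_s\int_s^1|\sigma|^2\le E_s|W|^2$. The conditional form of \eqref{eq:garsia} gives $E_t(\int_t^1|\sigma|^2)^2\le4E_t|W|^4$, and \eqref{eq:br1} follows by Cauchy--Schwarz. For \eqref{eq:br2}, write
\[
[W,W']=WW'^\top-w_tw_t'^\top-\int_t^1w\,\dd w'^\top-\int_t^1(\dd w)\,w'^\top .
\]
Each of the first three terms has conditional second moment at most $\|W\|_\infty^2E_t|W'|^2$. For the fourth, let $\nu_s=\sup_{[t,s]}|w'|^2$. Integration by parts and optional projection give
\[
E_t\int_t^1|\sigma_s|^2\nu_s\,\dd s=\nu_t\,E_t\int_t^1|\sigma|^2+E_t\int_t^1\Big(E_s\int_s^1|\sigma|^2\Big)\dd\nu_s\le\|W\|_\infty^2E_t\nu_1 .
\]
Doob's inequality $E_t\nu_1\le4E_t|W'|^2$ completes \eqref{eq:br2}. By transposition, the roles of $W$ and $W'$ in \eqref{eq:br2} can be exchanged.

Since $c_1=0$, equation \eqref{eq:h} says that $\int_t^1Bh\,\dd\beta=[BU,U]-E_t[BU,U]$. So the left side of the lemma is at most $E_t|[BU,U]|^2$. Split $U=U_0+U_1$ with $U_0=U\one_{|U|\le\alpha}$. By \eqref{eq:br2}, the term $[BU_0,U_0]$ contributes $C\alpha^2E_t|BU|^2$. Each mixed term contributes $C|B|_\op^2\alpha^2E_t|U_1|^2\le C|B|_\op^2E_t|U_1|^4$. The term $[BU_1,U_1]$ is bounded by \eqref{eq:br1}.
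\end{proof}

\section{Proofs of the main $\ww_r$ bounds}\label{sec:proofs}

\subsection{Martingales with a covariance budget}

All three theorems follow from one estimate.

\begin{definition}
A \emph{budget} for $Y$ consists of adapted integrable matrices $R_0,\dots,R_n\succeq0$ and predictable integrable scalars $0=\rho_0\le\rho_1\le\dots\le\rho_n$ such that
\begin{equation}\label{eq:budget}
\bar R_k:=E_{k-1}R_k=R_{k-1}-\Sigma_k+(\rho_k-\rho_{k-1})I .
\end{equation}
We put $Q_k=E_{k-1}R_k^{1/2}$ and $J_k=R_k^{1/2}-Q_k$.
\end{definition}

Thus $R_k=(Q_k+J_k)^2$ and $\bar R_k=Q_k^2+E_{k-1}J_k^2$.

\begin{proposition}\label{prop:budget}
Let $2\le r\le p$, $m\ge1$ and $\eps>0$ satisfy \eqref{eq:adm}, and let $(R,\rho)$ be a budget with $R_0=\Sigma$. There are $Z\sim\sn_\Sigma$ and a standard Gaussian vector $g$ independent of $R_n$ such that
\[
\|T(X_n+R_n^{1/2}g-Z)\|_r\lesssim r^{3/2}\bigg(\eps\sqrt{pm}+\Big\|m\rho_n+\sum_{k=1}^n|TJ_k|^2\Big\|_{r/2}^{1/2}\bigg)
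\]
for every $T$ with $|T|_\op\le1$ and $|T|^2\le m$.
\end{proposition}

\begin{proof}
By scaling, assume $\eps=1$. Write $\Psi=\Psi_{r,p}$. The construction below does not involve $T$.

{\bf Step 1 (A Brownian filtration).} Let $\chi_k$ consist of $(Y_k,R_k)$ and, if $k<n$, of $(\Sigma_{k+1},Q_{k+1},\rho_{k+1})$. By the tower property, passing to the filtration generated by $\chi$ changes neither the hypotheses nor the conclusion. By \cite[Lemma 3.22]{Kal}, a copy of $\chi$ can be built recursively as
\[
\chi_k=f_k(\chi_1,\dots,\chi_{k-1},\beta_k-\beta_{k-1/2})
\]
with measurable $f_k$. We may therefore assume that $\{\ff_t\}$ is the filtration of $\beta$, and that $E_{k-1/2}=E_{k-1}$ on functions of $\chi$.

{\bf Step 2 (Truncation).} Define predictable levels $1=\ell_0\le\ell_1\le\dots\le\ell_n$ by
\[
\ell_k^r=1+\frac1m\sum_{i=1}^kE_{i-1}\Psi(|Y_i|),\qquad u_k=4\ell_k^2 .
\]
By \eqref{eq:adm}, $E\ell_n^r\le2$, so $\|u_n\|_{r/2}\le8$. Since $x^{2/r-1}$ is nonincreasing,
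\begin{equation}\label{eq:levels}
\sum_k\ell_k^{2-r}E_{k-1}\Psi(|Y_k|)=m\sum_k\ell_k^{2-r}(\ell_k^r-\ell_{k-1}^r)\le m\int_0^{\ell_n^r}x^{2/r-1}\dd x=\frac{rm}8\,u_n .
\end{equation}
Let $\hat Y_k=Y_k\one_{|Y_k|\le\ell_k}$, $Y_k'=\hat Y_k-E_{k-1}\hat Y_k$ and $\Sigma_k'=E_{k-1}[Y_k'Y_k'^\top]$. Then $|Y_k'|^2\le u_k$ and
\[
\Sigma_k-\Sigma_k'=E_{k-1}[Y_kY_k^\top\one_{|Y_k|>\ell_k}]+(E_{k-1}\hat Y_k)(E_{k-1}\hat Y_k)^\top\succeq0 .
\]
We have $E_{k-1}\hat Y_k=-E_{k-1}[Y_k\one_{|Y_k|>\ell_k}]$, and $x^2\le\ell_k^{2-r}\Psi(x)$ for $x>\ell_k$. So \eqref{eq:levels} gives
\begin{equation}\label{eq:lost}
\sum_kE_{k-1}|Y_k-Y_k'|^2+\sum_k\tr(\Sigma_k-\Sigma_k')\le rm\,u_n .
\end{equation}
Also $|Y_k-Y_k'|\le|Y_k|+\ell_n$. By \eqref{eq:ros} and \eqref{eq:max},
\begin{equation}\label{eq:trunc}
\Big\|X_n-\sum_kY_k'\Big\|_r\lesssim r\sqrt m .
\end{equation}
For $x\le\ell_k$ we have $(x/\ell_k)^p\le\ell_k^{-r}\Psi(x)$; check the cases $x\le1$ and $x>1$ separately. Since $E_{k-1}|Y_k'|^p\le2^pE_{k-1}|\hat Y_k|^p$, \eqref{eq:levels} also gives
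\begin{equation}\label{eq:pi}
\sum_kE_{k-1}\pi_k\le rm\,u_n,\qquad\text{where }\pi_k=u_k\big(|Y_k'|^2/u_k\big)^{p/2}\le u_k .
\end{equation}

{\bf Step 3 (Interpolation).} Put
\[
S_k=\sum_{i=1}^k\big(J_i^2+E_{i-1}J_i^2+\Sigma_i-\Sigma_i'\big)\succeq0,\qquad \Lambda_k=R_k+u_kI+S_k .
\]
For $t\in[k-\frac12,k]$, let $j_t=E_tJ_k$, $c_t=\Cov(Y_k'|\ff_t)$ and $\Gamma_k=\bar R_k+u_kI$, and define
\[
\Lambda_t=\Gamma_k+c_t+(Q_kj_t+j_tQ_k+2j_t^2)+S_{k-1}+\Sigma_k-\Sigma_k' .
\]
At $t=k$ this agrees with the definition of $\Lambda_k$. At $t=k-\frac12$, by \eqref{eq:budget}, it equals
\[
\Lambda_{k-1}+(\rho_k-\rho_{k-1}+u_k-u_{k-1})I,
\]
which is $\ff_{k-1}$-measurable. On $[k-1,k-\frac12]$ we interpolate $\Lambda$ linearly. There \eqref{eq:Lambda} holds with $a=b=0$ and $\dd K=\dd\Lambda$.

On $[k-\frac12,k]$, write $\dd(E_tY_k')=a\,\dd\beta$ and $\dd j=\eta\,\dd\beta$ with $\eta$ symmetric, and define $h$ by \eqref{eq:h}. By It\^o's formula and Lemma~\ref{lem:split}, \eqref{eq:Lambda} holds with
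\[
b=\mathcal B_{\Gamma_k}(h)+\eta(Q_k+2j),\qquad\dd K=2\eta^2\dd t .
\]
Since $Q_kj+jQ_k+2j^2=\frac12(Q_k+2j)^2-\frac12Q_k^2$ and $Q_k^2\preceq\Gamma_k$, we have
\[
\Lambda_t\succeq\tfrac12\Gamma_k+\tfrac12(Q_k+2j_t)^2 .
\]
In particular $\Lambda\succ0$ throughout $[0,n]$. Moreover $|(Q_k+2j)\Lambda^{-1/2}|_\op^2\le2$, and so
\[
|Tb\Lambda^{-1/2}|^2\le4|T\mathcal B_{\Gamma_k}(h)\Gamma_k^{-1/2}|^2+4|T\eta|^2 .
\]
Let $B_{k,z}=T(\bar R_k+zI)^{-1}$, so that $|B_{k,z}|_\op\le1/z$. Let $\gamma$ start at $0$, be constant on each $[k-1,k-\frac12]$, and satisfy
\[
\dd\gamma=\Big(|T\eta|^2+\int_{u_k}^\infty|B_{k,z}h|^2\dd z\Big)\dd t\qquad\text{on }[k-\tfrac12,k].
\]
By Lemma~\ref{lem:split}, the matrix $\Xi$ of Proposition~\ref{prop:cont} satisfies
\begin{equation}\label{eq:Xi}
\tr_T\Xi\lesssim m(\rho_n+u_n)+\gamma_n .
\end{equation}

{\bf Step 4 (One increment).} Let $\delta=2/p$. Given $\ff_{k-1/2}$, the vector $Y_k'$ is bounded, and $B_{k,z}$ and $u_k$ are constant. Apply Lemma~\ref{lem:step} on $[k-\frac12,k]$ with $B=B_{k,z}$ and $\alpha^2=u_k(u_k/z)^\delta$, and integrate over $z\ge u_k$.

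The inequality $|Y_k'|>\alpha$ means $z>u_k(u_k/|Y_k'|^2)^{p/2}$. Hence
\[
\int_{u_k}^\infty z^{-2}|Y_k'|^4\one_{|Y_k'|>\alpha}\,\dd z\le\frac{|Y_k'|^4}{u_k}\Big(\frac{|Y_k'|^2}{u_k}\Big)^{p/2}\le\pi_k .
\]
It\^o's isometry handles the term $|T\eta|^2$. We conclude that, for $t\in[k-1,k]$,
\begin{equation}\label{eq:onestep}
E_t[\gamma_k-\gamma_t]\lesssim E_t\big[|TJ_k|^2+\pi_k+\phi_k\big],\qquad
\phi_k=\int_{u_k}^\infty u_k\Big(\frac{u_k}z\Big)^\delta|B_{k,z}Y_k'|^2\dd z .
\end{equation}
Note that $\phi_k\le u_k^2\int_{u_k}^\infty z^{-2}\dd z=u_k$.

{\bf Step 5 (Summation).} For $R\succeq0$ and $u>0$, define
\[
\Phi(R,u)=\int_u^\infty u\Big(\frac uz\Big)^\delta\tr_T\big[z^{-1}I-(R+zI)^{-1}\big]\dd z .
\]
Matrix inversion is decreasing and convex for $\preceq$, so $\Phi$ is nondecreasing and concave in $R$. Substituting $z=uv$ shows that $\Phi(R,u)=\tr_Tf(R,u)$, where
\[
f(\lambda,u)=\int_1^\infty\frac{u\lambda}{\lambda+uv}\,\frac{\dd v}{v^{1+\delta}},\qquad
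0\le f\le\frac{pu}2,\quad 0\le\partial_uf\le\frac p2,\quad 0\le\partial_\lambda f\le1 .
\]
In particular $\Phi_k:=\Phi(R_k,u_k)$ lies in $[0,pm\,u_n]$.

If $P\succ0$ and $0\preceq S\preceq P$, then $P^{-1}SP^{-1}\preceq2\big(P^{-1}-(P+S)^{-1}\big)$. After conjugation by $P^{1/2}$, this is the inequality $x\le2x/(1+x)$ on $[0,1]$. We use it with $P=\bar R_k+zI$ and $S=\Sigma_k'\preceq u_kI$, and get
\[
E_{k-1}\phi_k\le2\big[\Phi(\bar R_k+\Sigma_k',u_k)-\Phi(\bar R_k,u_k)\big].
\]
By concavity, $\Phi(\bar R_k,u_k)\ge E_{k-1}\Phi_k$. By \eqref{eq:budget}, $\bar R_k+\Sigma_k'\preceq R_{k-1}+(\rho_k-\rho_{k-1})I$. The bounds on the derivatives of $f$ now give
\[
E_{k-1}\phi_k\le2(\Phi_{k-1}-E_{k-1}\Phi_k)+2m(\rho_k-\rho_{k-1})+pm(u_k-u_{k-1}).
\]
This telescopes: $E_k\sum_{i>k}\phi_i\lesssim E_k[m\rho_n+pm\,u_n]$.

Let $t\in[k-1,k]$. We sum \eqref{eq:onestep} over the current step and the later ones. For the current step we use $\pi_k+\phi_k\le2u_n$. For the later ones we use the telescoped bound, \eqref{eq:pi} and $r\le p$. The result is
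\[
E_t[\gamma_n-\gamma_t]\lesssim E_t\zeta,\qquad\zeta=pm\,u_n+m\rho_n+\sum_{k=1}^n|TJ_k|^2 .
\]
By \eqref{eq:garsia} and \eqref{eq:Xi}, $\|\tr_T\Xi\|_{r/2}\lesssim r\|\zeta\|_{r/2}$.

{\bf Step 6 (Conclusion).} We have $\int_0^na\,\dd\beta=\sum_kY_k'$ and $\Lambda_0=\Sigma+4I$. Proposition~\ref{prop:cont} gives $Z'\sim\sn_{\Sigma+4I}$ and $g'$ with
\[
\Big\|T\Big(\sum_kY_k'+\Lambda_n^{1/2}g'-Z'\Big)\Big\|_r\lesssim r^{3/2}\|\zeta\|_{r/2}^{1/2}.
\]
Split $Z'=Z+2g_1$ and $\Lambda_n^{1/2}g'=R_n^{1/2}g+(u_nI+S_n)^{1/2}g_2$. By \eqref{eq:lost} and \eqref{eq:dualdoob},
\[
\|\tr_T(u_nI+S_n)\|_{r/2}\lesssim r\|\zeta\|_{r/2}.
\]
So by \eqref{eq:bdg}, discarding the terms with $g_1$ and $g_2$ costs at most $Cr\|\zeta\|_{r/2}^{1/2}$. Together with \eqref{eq:trunc} and $\|u_n\|_{r/2}\le8$, this proves the proposition.
\end{proof}

\subsection{A projected martingale, and proof of Theorem~\ref{thm:main}}

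The matrices $\Sigma-V_k$ need not be positive semidefinite, so they need not form a budget. Stopping the martingale when one direction is exhausted would waste the variance left in the others. We stop each direction separately.

\begin{lemma}\label{lem:proj}
On an extension of the filtered space there is an mds $\tilde Y$, with conditional covariances $\tilde\Sigma_k$, such that $|\tilde Y_k|\le|Y_k|$, $R_k:=\Sigma-\sum_{i\le k}\tilde\Sigma_i\succeq0$, $Y-\tilde Y$ is an mds, and
\[
\tr R_n+\sum_{k=1}^nE_{k-1}|Y_k-\tilde Y_k|^2\le|V_n-\Sigma|_\trn\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $v(t)=\Sigma_k$ for $t\in[k-1,k)$. We construct
\[
R(t)=\Sigma-\int_0^tP_sv(s)P_s\,\dd s\succeq0,
\]
where $P_t$ is the orthogonal projection onto the range of $R(t)$. Start with the projection onto the range of $\Sigma$. Keep it as long as $R(t)$ is positive definite on that range. When this first fails, $R(t)$ is positive semidefinite of smaller rank, and we pass to the projection onto its range. There are at most $d$ changes. The family $(P_t)_{t\le k}$ is $\ff_{k-1}$-measurable.

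Let $U_1,\dots,U_n$ be independent uniform variables on $[0,1)$, independent of $\ff_n$. Adjoin $U_1,\dots,U_k$ to $\ff_k$ and put $\tilde Y_k=P_{k-1+U_k}Y_k$. Then $Y$ and $\tilde Y$ are mds, $R_k=R(k)$, and
\[
\sum_kE_{k-1}|Y_k-\tilde Y_k|^2=\tr H,\qquad H=\int_0^n(I-P_t)v(t)(I-P_t)\,\dd t .
\]
Fix a sample point. The ranges of the $P_t$ decrease. Hence there are an orthonormal basis $\{e_i\}$ and times $\tau_i\in[0,n]\cup\{\infty\}$ with $P_te_i=\one_{t<\tau_i}e_i$. We compute diagonal entries in this basis.

If $\tau_i=\infty$, then $H_{ii}=0$ and $R(n)_{ii}=(\Sigma-V_n)_{ii}$. If $\tau_i\le n$, then $0=R(n)_{ii}=\Sigma_{ii}-\int_0^{\tau_i}v_{ii}\,\dd t$, and so $H_{ii}=\int_{\tau_i}^nv_{ii}\,\dd t=(V_n-\Sigma)_{ii}$. Therefore
\[
\tr R_n+\tr H=\sum_i|(V_n-\Sigma)_{ii}|\le|V_n-\Sigma|_\trn .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar r=r\vee2$ and $\Delta=\||V_n-\Sigma|_\trn\|_{r/2}^{1/2}$. Take $p$ and $\eps$ satisfying \eqref{eq:adm} with exponent $\bar r$ and $m=d$. The mds $\tilde Y$ of Lemma~\ref{lem:proj} satisfies the same condition. Its budget $R$ has $\rho=0$ and is predictable, so $J_k=0$. Proposition~\ref{prop:budget} with $T=I$ gives $Z\sim\sn_\Sigma$ with
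\[
\Big\|\sum_k\tilde Y_k+R_n^{1/2}g-Z\Big\|_{\bar r}\lesssim r^{3/2}\eps\sqrt{pd}.
\]
By Lemma~\ref{lem:proj}, \eqref{eq:bdg}, \eqref{eq:ros} and \eqref{eq:max},
\[
\|R_n^{1/2}g\|_r\le\sqrt r\,\Delta,\qquad\Big\|X_n-\sum_k\tilde Y_k\Big\|_r\lesssim\sqrt r\,\Delta+r\eps\sqrt d .
\]
Add these bounds and take the infimum over $(p,\eps)$. Inequality \eqref{eq:main} follows from Lemma~\ref{lem:orlicz}(i).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:square} and \ref{thm:dir}}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
The matrices $R_k=E_k[V_n-V_k]$ form a budget with $\rho=0$ and $R_n=0$. Apply Proposition~\ref{prop:budget} with $m=d$ and $T=I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
For $k<n$, apply $|\sqrt\lambda-\sqrt c|\le|\lambda-c|/\sqrt c$ to the eigenvalues of $R_k$, with $c=(n-k)/n$. This gives $\|J_k\|_r\le2\|R_k^{1/2}-\sqrt c\,I\|_r\le2\kappa\sqrt{n/(n-k)}$. Since $J_n=0$,
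\[
\Big\|\sum_k|J_k|^2\Big\|_{r/2}\le\sum_k\|J_k\|_r^2\le4\kappa^2n\log(en).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Let $\rho_k$ be the positive part of the largest eigenvalue of $V_k-\Sigma$, and let $R_k=\Sigma-V_k+\rho_kI$. This is a predictable budget, so $J_k=0$. Also $\rho_n\le|V_n-\Sigma|_\op$ and $|R_n|_\op\le2|V_n-\Sigma|_\op$. By \eqref{eq:max}, $\LL_{r,1}>0$, and we may assume that it is finite. Choose $(p,\eps)$ satisfying \eqref{eq:adm} with $m=1$ and $\eps\sqrt p\le2\LL_{r,1}$. The coupling of Proposition~\ref{prop:budget} serves all $T=\theta^\top$ with $|\theta|=1$. The term $\theta^\top R_n^{1/2}g$ is bounded by \eqref{eq:bdg}.
\end{proof}

\section{Optimality: Proof of Proposition~\ref{prop:opt}}\label{sec:opt}

The sine test function and the variable $\eta$ below are taken from \cite[Section 5]{Guo}. We use variants of the examples there and run them in one coordinate after another. For $j\le d$, the function
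\[
f_j(x)=\frac\alpha{\sqrt j}\sum_{i=1}^j\sin(x_i/\alpha)
\]
is $1$-Lipschitz and has mean zero under $\sn_I$. Hence $\ww_1(X_n,\sn_I)\ge Ef_j(X_n)$.

\begin{proof}[Proof of (1)]
Let $S$ be the sum of $N-1$ i.i.d.\ centered normal steps with total variance $1-\alpha^2$. Let $\eta$ be independent of them, equal to $\frac12$ with probability $\frac45$ and to $-2$ otherwise. Then $E\eta=0$, $E\eta^2=1$ and $E\sin\eta>\frac15$. The $N$-th step is $\alpha\sigma\eta$, where $\sigma\in\{\pm1\}$ is the sign of $\cos(S/\alpha)$. The conditional variances sum to $1$. The $p$-th absolute moments sum to a quantity of order $\alpha^p$, because $N^{1-p/2}\le\alpha^p$. By the symmetry of $S$,
\[
E\sin(S/\alpha+\sigma\eta)=E|\cos(S/\alpha)|\;E\sin\eta\ge\tfrac15E\cos^2(S/\alpha)\ge\tfrac1{10}.
\]
Run $d$ independent copies, the $i$-th along the $i$-th axis. Then $V_n=I$, $L_p\asymp_pd^{1/p}\alpha$ and $Ef_d(X_n)\ge\alpha\sqrt d/10$.
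\end{proof}

\begin{proof}[Proof of (2)]
Let $S,S'$ be independent standard normal variables, each a sum of $N$ i.i.d.\ normal steps. Then $W=S+\alpha S'\one_{\sin(S/\alpha)<0}$ is the sum of an mds whose total conditional variance is $1$ or $1+\alpha^2$. Since $E\sin(x+S')=e^{-1/2}\sin x$ and $|\sin|\ge\sin^2$,
\[
E\sin(W/\alpha)=\frac{1-e^{-1/2}}2\,E|\sin(S/\alpha)|\ge\frac{(1-e^{-1/2})(1-e^{-2})}4>\frac1{12}.
\]
Use independent copies of $W$ in the first $j$ coordinates and of $S$ in the others. Then $Ef_j(X_n)\ge\alpha\sqrt j/12$, the bounds on $V_n-I$ hold, and $L_p\to0$ as $N\to\infty$.
\end{proof}

\section{Some open questions}\label{sec:qs}

\begin{enumerate}
\item We have not optimized the dependence on $r$. Can $r^{3/2}$ be replaced by $r$ in Theorems~\ref{thm:main}, \ref{thm:square} and \ref{thm:dir}?
\item Theorems~\ref{thm:main} and \ref{thm:dir} are the cases $m=d$ and $m=1$ of Proposition~\ref{prop:budget}. For intermediate $m$, is there a bound in terms of the sum of the $m$ largest singular values of $V_n-\Sigma$?
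\item What replaces the Lyapunov coefficient and the trace norm when both the increments and the transport cost are measured in a general norm?
\end{enumerate}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:orlicz}}

We may assume $\|Y\|_\psi<\infty$. Let $\eps_0=L_{\psi,m}/\sqrt m$ and $\tilde\psi(x)=\frac mn\psi(x\psi^{-1}(n/m))$. Then $\tilde\psi(1)=1$ and $\sum_kE\tilde\psi(|Y_k|/\eps_0)\le m$. Since $\psi\succcurlyeq x^r$, we have $\tilde\psi(x)\ge x^r$ for $x\ge1$. If $\psi\preccurlyeq x^p$, then $p\ge r$ and $\tilde\psi(x)\ge x^p$ for $x\le1$. So $(p,\eps_0)$ satisfies \eqref{eq:adm}, which proves (i).

In both cases of (ii), $\eps_0=L/\sqrt m$ satisfies $\sum_kE[(|Y_k|/\eps_0)^r\one_{|Y_k|>\eps_0}]\le m$. Take $\eps=e\eps_0$ and $p=r+\log(e+s_n^2/L^2)$. Splitting at $|Y_k|=\eps_0$ gives
\[
\sum_kE\Psi_{r,p}(|Y_k|/\eps)\le e^{-r}m+e^{-p}s_n^2/\eps_0^2\le2e^{-r}m\le m .
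\]
This proves (ii).\qed

\subsection{Martingale inequalities}

The constants below do not depend on the dimension.

\emph{Burkholder--Rosenthal.} For an mds $\xi$ in a Euclidean space, $v=\sum_kE_{k-1}|\xi_k|^2$ and $r\ge1$,
\begin{equation}\label{eq:ros}
\Big\|\sum_k\xi_k\Big\|_r\lesssim\sqrt r\,\|v\|_{r/2}^{1/2}+r\big\|\max_k|\xi_k|\big\|_r .
\end{equation}
For $r\ge2$ this is \cite[Theorem 4.1]{Pin}. For $r<2$, stop just before the partial sums of $v$ exceed $\lambda$. This gives $E[|\sum\xi_k|^2\wedge\lambda]\le2E[v\wedge\lambda]$. Integrating against $\lambda^{r/2-2}\dd\lambda$ yields $E|\sum\xi_k|^r\le2Ev^{r/2}$.

\emph{Burkholder--Davis--Gundy.} Let $N$ be a continuous local martingale in a Euclidean space with $N_0=0$. Let $g$ be a standard Gaussian vector independent of a random matrix $B$. For $r\ge1$,
\begin{equation}\label{eq:bdg}
\big\|\sup_t|N_t|\big\|_r\lesssim\sqrt r\,\|\tr\langle N\rangle_\infty\|_{r/2}^{1/2},\qquad\|Bg\|_r\le\sqrt r\,\|B\|_r .
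\end{equation}
See \cite{BY} for the real case of the first bound and \cite{KS} for the reduction to two dimensions. The second bound follows from the singular value decomposition and Minkowski's inequality.

\emph{Garsia--Neveu} \cite[Chapter VI]{DM}. Let $q\ge1$, let $\zeta\ge0$ be integrable, and let $\gamma$ be continuous, adapted and nondecreasing with $\gamma_0=0$. Then
\begin{equation}\label{eq:garsia}
E_t[\gamma_\infty-\gamma_t]\le E_t\zeta\ \text{ for all }t\quad\Longrightarrow\quad\|\gamma_\infty\|_q\le q\|\zeta\|_q .
\end{equation}
The discrete form of this lemma gives, for nonnegative $\zeta_k$,
\begin{equation}\label{eq:dualdoob}
\Big\|\sum_kE_{k-1}\zeta_k\Big\|_q\le q\Big\|\sum_k\zeta_k\Big\|_q .
\end{equation}

\end{document}
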